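\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\px{\partial_x}
\def\py{\partial_y}

\title[Approximate SQG fronts with rough data]{Almost Sure Local Well-posedness of an Approximate Equation for SQG Fronts in the Full Subcritical Range}
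\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cubic approximation of the surface quasi-geostrophic (SQG) front equation is shown to be almost surely locally well-posed for periodic Gaussian data of any Sobolev regularity above the scaling exponent $3/2$, provided that the initial slope is less than $\sqrt2$. For $s>11/6$, the result holds for all such data in $\dot H^s(\T)$.
\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{equation}\label{ivp}
\vp_t+\frac12\px\Big\{\vp^2L\vp_{xx}-\vp L(\vp^2)_{xx}+\frac13L(\vp^3)_{xx}\Big\}=2L\vp_x,\qquad \vp(x,0)=\vp_0(x),
\end{equation}
for a real, zero-mean function on $\T=\R/2\pi\mathbb Z$, where $L=\log|\px|$. Hunter, Shu, and Zhang \cite{HSZ} proved that \eqref{ivp} is locally well-posed in $\dot H^s(\T)$ for $s>7/2$, assuming that the Weyl para-product satisfies $\|T_{\vp_{0x}}^2\|_{L^2\to L^2}<2$. We obtain existence, uniqueness, and stability for every $s>3/2$ when the data are Gaussian.

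We first fix some notation. We write $\dot H^s$ for the zero-mean functions in $H^s(\T)$, $C^r$ for the H\"older--Zygmund spaces, and $L^qY=L^q(0,T;Y)$. Let $\chi\in C_c^\infty(-2,2)$ be even, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Set $P_{\le N}=\chi(|\px|/N)$ and $P_N=P_{\le N}-P_{\le N/2}$. We also put
\[
f^h=f(\cdot+h),\quad \delta_hf=f^h-f,\quad \langle h\rangle=1+|h|,\quad d\mathfrak m=\frac{dh}{h|h|},\quad \Lambda=2L\partial,\quad \omega(\xi)=2\xi\log|\xi|,
\]
so that $\Lambda$ has symbol $i\omega$. Integrals in $h$ are over $\R$. A \emph{solution} is a zero-mean function in $C([0,T];L^2)\cap L^\infty W^{1,\infty}$ that satisfies the equation, in the form \eqref{flux} below, as a distribution. It is \emph{regular} if it belongs to $L^3C^r$ for some $r>3/2$. Every solution in $L^\infty H^s$ with $s>2$ is regular.

Our data are
\begin{equation}\label{data}
\vp_0=\vp_*+\operatorname{Re}\sum_{\xi\ge1}\gamma_\xi g_\xi e^{i\xi x},\qquad \|\vp_*\|_{\dot H^{s+1/3}}+\sup_\xi\xi^{s+1/2}|\gamma_\xi|\le A<\infty,
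\end{equation}
where $\vp_*$ and $\gamma_\xi$ are deterministic and the $g_\xi$ are independent standard complex Gaussians. Almost surely $\vp_0\in\dot H^r$ for all $r<s$, and $\vp_0\notin\dot H^s$ if $|\gamma_\xi|\sim\xi^{-s-1/2}$.

\begin{theorem}\label{main}
Let $s>3/2$, and let $\vp_0$ be given by \eqref{data}. Almost surely on the event $\|\vp_{0x}\|_{L^\infty}<\sqrt2$, there exists $T>0$ such that \eqref{ivp} has a unique regular solution on $[0,T]$. For every $r<s$, this solution belongs to $C([0,T];\dot H^r)$, and it is the limit in that space of the smooth solutions with data $P_{\le n}\vp_0$.

After the removal of an event of arbitrarily small probability, one can use the same $T$ for all data. The solution map is then continuous from $\dot H^r$ to $C([0,T];\dot H^r)$, and there is a constant $M$ such that any two of the solutions satisfy
\begin{equation}\label{stab}
\|\vp(t)-\psi(t)\|_{L^2}\le M\|\vp(0)-\psi(0)\|_{L^2},\qquad 0\le t\le T.
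\end{equation}
\end{theorem}

The case $\gamma_\xi=0$ leads to a deterministic statement.

\begin{theorem}\label{det}
Let $s\ge s_0>11/6$, $A>0$, and $S_0<\sqrt2$. There exists $T=T(s_0,A,S_0)>0$ such that each $\vp_0\in\dot H^s$ with $\|\vp_0\|_{H^{s_0}}\le A$ and $\|\vp_{0x}\|_{L^\infty}\le S_0$ has a unique regular solution on $[0,T]$, and $\vp\in C([0,T];\dot H^s)$. The solution map is continuous on $\dot H^s$ and satisfies \eqref{stab}. If $s>5/2$, then on bounded subsets of $\dot H^s$ it is also Lipschitz continuous in $\dot H^r$ for $0\le r<s-1$.
\end{theorem}

The hypothesis of \cite{HSZ} implies our slope condition. Indeed, with the normalization used in Bony's decomposition, $e^{-inx}T_ue^{inx}\to u$ strongly as $n\to\infty$, so $\|u\|_{L^\infty}^2\le\|T_u^2\|$. Theorem~\ref{main} covers the whole subcritical range, but only almost surely. We make no claim for arbitrary data with $3/2<s\le11/6$, and we do not claim that $3/2$ is optimal for random data.

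The equation is stable as long as $\vp$ has a little more than $3/2$ bounded derivatives. Gaussian data have this regularity, and the problem is to propagate it through a quasilinear flow. To estimate frequency $\lambda$, we fix the Gaussians up to a slightly smaller frequency $\nu$. The estimate \eqref{stab} and Gaussian concentration then bound the fluctuation $\vp-\E\vp$ pointwise. The mean $\E\vp$ is driven by the second and third moments of the fluctuation, which solve two- and three-particle linear equations. Morawetz estimates for these equations gain $1/3$ of a derivative, which is exactly what our Strichartz estimate for the mean loses.

Section~\ref{s2} discusses the equation and earlier work. Section~\ref{s3} introduces a weighted arclength, which is used for energy estimates in Section~\ref{s4}. Section~\ref{s5} contains the dispersive and concentration estimates, and Section~\ref{s6} decomposes the equation about a low-frequency front. The main \emph{a priori} estimate is Proposition~\ref{apriori}, and the theorems are proved in Section~\ref{s8}.

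\section{SQG fronts}\label{s2}

Away from the diagonal, $L\px^2$ has kernel $-|h|^{-3}$. Applying it to $(\vp-\vp(x))^3$ and evaluating at $x$, we write \eqref{ivp} as
\begin{equation}\label{flux}
\vp_t=\px\cJ(\vp),\qquad \cJ(\vp)=2L\vp+\frac16\int\frac{(\delta_h\vp)^3}{|h|^3}\,dh.
\end{equation}
The equation is invariant under $\vp\mapsto k^{-1}\vp(k(x+2t\log k),kt)$, so the critical Sobolev exponent is $3/2$.

Given $\psi$, let $p=\psi_x$, $\bar p_h=\delta_h\psi/h$, and $a(p)=1-p^2/2$. The dispersion has coefficient $a(p)$, which vanishes at slope $\sqrt2$. We have $\px\cJ(\psi)=\cL p$ and $\cJ(\psi+v)-\cJ(\psi)=\cL v+\mathcal Q+\mathcal C$, where
\[
\cL v=2Lv+\int\big(1-a(\bar p_h)\big)\frac{\delta_hv}{|h|}\,dh,\qquad
\mathcal Q=\frac12\int\bar p_h(\delta_hv)^2\dm,\qquad \mathcal C=\frac16\int\frac{(\delta_hv)^3}{|h|^3}\,dh.
\]
For smooth $F$ and vector-valued $f$, integration by parts in $h$ gives the chain rule
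\begin{equation}\label{chain}
\cL\px F(f)-F'(f)\cL\px f=-\int K_h\big[\delta_hF(f)-F'(f)\delta_hf\big]\dm,\qquad K_h=a(\bar p_h)-a'(\bar p_h)(p^h-\bar p_h).
\end{equation}
For $\psi=0$, this is a chain rule for $\Lambda$.

Hunter and Shu \cite{HS} derived \eqref{ivp} from the full SQG front equation, in which $a(p)=(1+p^2)^{-1/2}$. For the full equation on $\R$, Ai and Avadanei proved local well-posedness for $s>5/2$ \cite{AA1} and then for $s>2$ \cite{AA2}. For SQG patches, Gancedo, Nguyen, and Patel \cite{GNP} reached $s>2$, and Chen and Sun \cite{CS} reached $s=2$. These are the lowest exponents that we know of in the literature.

Several of our tools come from earlier work. The null structure, the quadratic normal form, and the $C^{3/2+}$ control norm are due to \cite{AA2}. Our parametrization is an anisotropic version of Gancedo's \cite{Ga}. The dispersive estimates adapt the interaction Morawetz method of Planchon--Vega \cite{PV} and Ifrim--Tataru \cite{IT} to functions of several variables, in the spirit of \cite{KM}. Well-posedness for random data goes back to Bourgain \cite{Bo} and Burq--Tzvetkov \cite{BT}, and conditioning on low frequencies is used by Bringmann \cite{Br} and Deng--Nahmod--Yue \cite{DNY}. Bounds for third-moment tensors by Poincar\'e inequalities appear in convex geometry \cite{El}. We use the standard product, commutator, and composition estimates of \cite{BCD} freely.

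\section{Weighted arclength}\label{s3}

Let $\psi(x,t)$ be smooth, with zero mean and $\sup|\psi_x|<\sqrt2$, and let $E=\psi_t-\px\cJ(\psi)$ be its residual. Define $x=X(y,t)$, $\ell(t)\sim1$, and $\theta(y,t)$ by
\[
y=\frac1\ell\int_0^x\frac{dx'}{a(\psi_x)},\qquad \ell=\frac1{2\pi}\int_\T\frac{dx}{a(\psi_x)},\qquad \theta=\int_0^{p\circ X}a(p')^2\,dp',
\]
and set $\tilde f=X_y\,f\circ X$. An expression has \emph{order $j$} if it is a finite sum of averages of terms $\Phi\prod_{i=1}^j\delta_{\vartheta_ih}\theta$, with $0\le\vartheta_i\le1$. Here $\Phi$ is built from translates of $\theta$ by finitely many smooth compositions and averages.

\begin{lemma}\label{gauge}
There are smooth functions $b$, $d$ and an expression $r_h$ of order $2$ with the following properties. Let
\[
\cP=\ell\partial_t-\Lambda-b\py,\qquad \cR g=d\,g-\int r_h\delta_hg\dm .
\]
If $f$ has zero mean and $f_t=\px\cL f+F$, then $\cP\tilde f=\cR\tilde f+\ell\tilde F$. Moreover, each of $\cP\theta$, $b_y-\ell'$, and $d-\ell'$ has the form
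\[
\int n_h\dm+\ell\,c(\theta)\,E_x\circ X,
\]
where $c$ is smooth and $n_h$ has order $3$, $2$, and $2$, respectively.
\end{lemma}

\begin{proof}
{\bf 1.} Let $\chi_\varrho=\chi(h/\varrho)$, and let $o(1)$ denote terms that vanish in every $C^k$ as $\varrho\to\infty$. With $k_\varrho=2\log\varrho+\mathrm{const}$, we have
\[
2Lf=-\int\chi_\varrho\frac{\delta_hf}{|h|}\,dh-k_\varrho\big(f-\hat f(0)\big)+o(1).
\]
Set $z=(X,\psi\circ X)$ and $G(z_1,z_2)=a(z_2/z_1)/|z_1|$. Then $z_y=\ell\tau$, where $\tau=a(p)(1,p)$. As a function of $\theta$, it satisfies
\begin{equation}\label{tau}
G(\tau)=1,\qquad \nabla G(\tau)\cdot\tau'=0,\qquad \tau\wedge\tau'=1,\qquad \tau\wedge\tau''=0.
\end{equation}
Also $\delta_hz=\ell h\bar\tau_h$, where $\bar\tau_h=\int_0^1\tau^{\vartheta h}d\vartheta$. We change variables in $z_y\wedge z_t=X_y(\cL p+E)\circ X$. Since $\delta_hX=h+O(1)$, the change in the cutoff is $o(1)$. Hence there is a scalar function $\beta_\varrho$ such that
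\begin{equation}\label{zt}
z_t=\mathcal M\tau+(k_\varrho,E\circ X)+o(1),\qquad \mathcal Mg=-\int\chi_\varrho G(\bar\tau_h)\frac{\delta_hg}{|h|}\,dh+\beta_\varrho g.
\end{equation}
The first component of \eqref{zt} and the same change of variables give $\ell\,[X_t\,f\circ X+(\cL f)\circ X]=\mathcal M\tilde f+o(1)$. Thus
\begin{equation}\label{two}
\ell\tilde f_t=\py\mathcal M\tilde f+\ell\tilde F+o(1),\qquad (\ell\tau)_t=\py\mathcal M\tau+(0,\widetilde{E_x})+o(1).
\end{equation}

{\bf 2.} Let $q_h=G(\bar\tau_h)-1$. We use $\delta_hg_y=\partial_h\delta_hg-g_y$ and $h(\py-\partial_h)\bar\tau_h=\bar\tau_h-\tau$, and integrate by parts, to get
\begin{gather*}
\py\mathcal Mg=\Lambda g+b_\varrho g_y+(\py\beta_\varrho)g-\int r_h\delta_hg\dm+o(1),\\
b_\varrho=\beta_\varrho+k_\varrho+\int\chi_\varrho\frac{q_h}{|h|}\,dh,\qquad r_h=q_h+\nabla G(\bar\tau_h)\cdot(\bar\tau_h-\tau).
\end{gather*}
The first component of \eqref{zt} reads
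\[
b_\varrho\tau_1=X_t-2L\tau_1+\int\chi_\varrho\frac{q_h\tau_1^h}{|h|}\,dh-k_\varrho(1-1/\ell)+o(1).
\]
Since $q_h=\ell-1+O(1/|h|)$ and $\tau_1$ has mean $1/\ell$, the logarithms cancel. Thus $b_\varrho\to b$ and $\py\beta_\varrho\to d$, where $b_y=d+\int\nabla G(\bar\tau_h)\cdot\delta_h\tau\dm$. This proves the equation for $\tilde f$.

{\bf 3.} By \eqref{chain}, the second equation in \eqref{two} becomes
\[
\tau'\,\cP\theta+(\ell'-d)\tau=-\int H_h\dm+(0,\widetilde{E_x}),\qquad H_h=\delta_h\tau-\tau'\delta_h\theta+r_h\delta_h\tau.
\]
Take its wedge products with $\tau$ and $\tau'$. By \eqref{tau} and Taylor's formula, $r_h$, $H_h$, and $\nabla G(\bar\tau_h)\cdot\delta_h\tau$ have order $2$, while $\tau\wedge H_h$ has order $3$.
\end{proof}

Since $b_y$ has zero mean, a bound for $b_y-\ell'$ also bounds $\ell'$.

\section{Energy estimates}\label{s4}

From now on,
\[
\ve=\min\Big\{\frac{s-3/2}4,\frac1{100}\Big\},\qquad \rho=\frac32+\ve,\qquad Z=L^\infty H^\rho\cap L^\infty C^{\rho-1/6}\cap L^6C^\rho.
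\]
Given $R\ge1$, $S_1<\sqrt2$, and $T\le1$, let $\cK$ be the set of smooth solutions on $[0,T]$ with $\|\vp\|_Z\le R$ and $|\vp_x|\le S_1$. Constants may depend on $s$, $A$, $R$, and $S_1$, but not on $T$.

The first lemma is a version of the argument in \cite{HS}.

\begin{lemma}\label{smooth}
Smooth data have a smooth solution for a time that depends only on $\|\vp_0\|_{H^4}$.
\end{lemma}

\begin{proof}
For a Galerkin approximation, the nonlinear contribution to $\frac d{dt}\|\vp\|_{\dot H^r}^2$ is a constant times
\[
\sum_{\xi_1+\dots+\xi_4=0}\Big(\sum_j\xi_j|\xi_j|^{2r}\Big)\Big(\int\prod_j(e^{i\xi_jh}-1)\frac{dh}{|h|^3}\Big)\prod_j\hat\vp(\xi_j).
\]
Let $|\xi_1|\ge\dots\ge|\xi_4|$ and $r\ge3$. The integral is $\ls|\xi_3\xi_4|(1+\log|\xi_2/\xi_3|)$. The first factor is bounded by $C_r|\xi_1\xi_2|^r|\xi_3|$, and $C_r$ can be replaced by $Cr$ when $|\xi_3|\le|\xi_2|/r$. The sum is therefore bounded by
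\[
\|\vp\|_{H^3}^2\big(Cr\|L^{1/2}\vp\|_{\dot H^r}^2+C_r\|\vp\|_{\dot H^r}^2\big).
\]
As long as $\|\vp\|_{H^3}\le A_0$, the choice $r(t)=r_0e^{-CA_0^2t}$ absorbs the first term. Taking $r_0=4$ closes the $H^3$ bound for a short time. Taking $r_0$ large bounds every Sobolev norm on the same interval, and we pass to the limit.
\end{proof}

\begin{lemma}\label{tame}
If $\vp\in\cK$ and $k\ge2$ is an integer, then $\|\vp\|_{L^\infty H^{k+1}}\le C_k(1+\|\vp_0\|_{H^{k+1}})$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{gauge} with $\psi=\vp$. Let $B=1+\|\vp\|_{C^\rho}$ and $Y=1+\|\theta\|_{H^k}$. Since $\py=\ell a(\vp_x)\px$, the Gagliardo--Nirenberg inequalities give $Y\sim1+\|\vp\|_{H^{k+1}}$. We have $|\delta_h\theta|\ls B\min(1,|h|)^{1/2+\ve}$ and $\|\delta_h\theta\|_{H^{k-1/2}}\ls\min(1,|h|)^{1/2}Y$. Hence
\[
\|b_y\|_{L^\infty}\ls B^2,\qquad \|\cP\theta\|_{H^k}+\|b_y\|_{H^{k-1/2}}\ls B^2Y.
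\]
Splitting each product according to which factor has the higher frequency, we get
\[
\|[\py^k,b]\theta_y\|_{L^2}\ls\|b_y\|_{L^\infty}\|\theta\|_{H^k}+\|b_y\|_{H^{k-1/2}}\|\theta\|_{C^{1/2+\ve}}.
\]
Since $\Lambda$ is skew-adjoint, $Y'\ls B^3Y$, and Gr\"onwall's inequality applies.
\end{proof}

\begin{lemma}\label{lip}
Let $\psi\in\cK$, and let $\vp$ be a solution in $L^3C^r$, where $3/2<r\le\rho$. Then \eqref{stab} holds, with $M$ depending also on $r$ and $\|\vp\|_{L^\infty W^{1,\infty}\cap L^3C^r}$.
\end{lemma}

\begin{proof}
Let $v=\vp-\psi$, $a=a(\psi_x)$, and $B=1+\|\vp\|_{C^r}+\|\psi\|_{C^r}$. Since $v\in L^\infty H^1$ and $v_t\in L^\infty H^{-1}$, we may differentiate $\|\tilde v\|_{L^2}^2=\ell\int av^2dx$. By Lemma~\ref{gauge}, the term $\px\cL v$ contributes $O(B^2\|v\|_{L^2}^2)$. After symmetrization under $(x,h)\mapsto(x+h,-h)$, the terms $\mathcal Q$ and $\mathcal C$ contribute
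\[
\ell\iint\px\big(a\,\delta_hv+v^h\delta_ha\big)\Big(\frac12\delta_h\psi\,(\delta_hv)^2+\frac16(\delta_hv)^3\Big)\frac{dx\,dh}{|h|^3}.
\]
The term containing $a\,\delta_hv_x$ involves $\px(\delta_hv)^3$ and $\px(\delta_hv)^4$, and we integrate it by parts. This leaves a sum of terms
\[
\iint F_{1x}F_2\,(\delta_hv)^3\,dx\dm,\qquad \iint F_{1x}F_2\,v^h(\delta_hv)^2\,dx\dm,\qquad \iint\delta_ha\,F_2\,v_x^h(\delta_hv)^2\,dx\dm,
\]
where, uniformly in $h$, $F_j$ is bounded and $\|F_j\|_{C^{r-1}}\ls B$. In particular, $\|F_{1x}F_2\|_{C^{r-2}}\ls B^2$. Decompose according to the largest dyadic frequency $N$ of the three displayed copies of $v$. Estimate that copy in $L^\infty$ and the other two in $L^2$. The result is at most a constant times
\[
\sum_NBN^{-r}\|v\|_{L^2}^2\int\big(B^2N^{2-r}+BN|h|^{r-1}\big)\min(1,N|h|)^2\frac{dh}{h^2}\ls B^3\|v\|_{L^2}^2\sum_NN^{3-2r}.
\]
The sum converges, and the lemma follows from Gr\"onwall's inequality.
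\end{proof}

\section{Dispersive and concentration estimates}\label{s5}

Suppose that $\beta(t)=\|b_y\|_{L^\infty}$ satisfies $\|\beta\|_{L^2(0,T)}\ls1$. On functions $\Gamma(y_1,\dots,y_k,t)$, define
\[
\cP=\ell\partial_t-\sum_j\big(\Lambda_j+b(y_j)\partial_j\big),\qquad \|\Gamma\|_\cX^2=\sup_t\|\Gamma\|_{L^2}^2+\int_0^T\|\Gamma\|_{L^2}\|\cP\Gamma\|_{L^2}\,dt.
\]
We denote the frequency of $y_j$ by $\xi_j$. A \emph{block of size $M$} is one of the intervals $\pm[M/2,2M]$.

\begin{lemma}\label{mor}
Let $k\in\{2,3\}$ and $N\ge2$, suppose that $|\xi_1|,|\xi_2|\le N$ on the Fourier support of $\Gamma$, and let $\Gamma_h$ be the restriction of $\Gamma$ to $(y_1,y_2)=(y+h,y)$. Norms of $\Gamma_h$ are taken in $t$ and all remaining variables.
\begin{enumerate}
\item[(a)] If $\xi_1>0>\xi_2$, then $\|\py\Gamma_h\|_{L^2}\ls N\log N\,\langle N^{1/2}h\rangle\|\Gamma\|_\cX$.
\item[(b)] If $\xi_1$, $\xi_2$ lie in blocks of sizes $M_1\ge KM_2$, where $K$ is a large absolute constant, then $\|\Gamma_h\|_{L^2}\ls\log N\,\langle N^{1/2}h\rangle\|\Gamma\|_\cX$.
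\item[(c)] If $f(y,t)$ has frequencies in a block of size at most $N$, then $\|f\|_{L^6L^\infty}\ls N^{1/3}\log N\,\|f\|_\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
We reparametrize time so that $\ell=1$. Let $W=W(y_1-y_2-h)$ be the periodic sawtooth with $W'=\delta_0-1/2\pi$. Set $\mathsf D=-i(\partial_1+\partial_2)$ and $\mathsf b=b(y_1)\partial_1+b(y_2)\partial_2$. For $\mathsf A=W\mathsf D$ or $\mathsf A=W$,
\begin{equation}\label{comm}
\frac d{dt}(\mathsf A\Gamma,\Gamma)=([\mathsf A,\Lambda_1+\Lambda_2+\mathsf b]\Gamma,\Gamma)+O\big((\beta\|\Gamma\|+\|\cP\Gamma\|)\|\mathsf A\Gamma\|\big).
\end{equation}
The variable $y_3$ plays no further role, and we suppress it.

{\bf 1.} Take $\mathsf A=W\mathsf D$. At total frequency $\zeta=\xi_1+\xi_2$, let $H(\xi)=\omega(\xi)+\omega(\zeta-\xi)$, and let $H[\xi,\xi']$ be its divided difference. The commutator with $\Lambda_1+\Lambda_2$ gives $O(N\log N\|\Gamma\|^2)$ from the constant part of $W'$, and a nonzero constant times
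\begin{equation}\label{J}
I_h=\sum_{\zeta,\xi,\xi'}\zeta\,H[\xi,\xi']\,\hat\Gamma(\xi,\zeta-\xi)\overline{\hat\Gamma(\xi',\zeta-\xi')}\,e^{i(\xi-\xi')h}.
\end{equation}
Since $H(\xi)=\zeta\int_0^1\omega'(\xi-\vartheta\zeta)\,d\vartheta$, we have
\[
\zeta H[\xi,\xi']=2\zeta^2\int_0^1\!\!\int_0^\infty\frac{d\eta\,d\vartheta}{(\xi-\vartheta\zeta+\eta)(\xi'-\vartheta\zeta+\eta)},\qquad 0<\xi-\vartheta\zeta\le N.
\]
Thus $I_h$ is an integral of squares, and we keep only $KN\le\eta\le2KN$. There the multiplier $\eta/(\xi-\vartheta\zeta+\eta)-1$ is $K^{-1}$ times a convolution with a uniformly Schwartz kernel at scale $1/N$. With $Y=\sup_h\langle N^{1/2}h\rangle^{-1}\|\py\Gamma_h\|_{L^2}$, it follows that
\[
\|\py\Gamma_h\|_{L^2}^2\le CKN\int_0^TI_h\,dt+CK^{-2}\langle N^{1/2}h\rangle^2Y^2,
\]
where $C$ is absolute. Next, $[\mathsf A,\mathsf b]=W[\mathsf D,\mathsf b]-(b(y_1)-b(y_2))W'\mathsf D$. By Bernstein's inequality, the delta function contributes at most $C\beta|h|N^{1/2}\|\Gamma(t)\|\|\py\Gamma_h(t)\|$. The other terms contribute $O(\beta N\|\Gamma\|^2)$. Integrating \eqref{comm} and choosing $K$ large gives $Y^2\ls N^2\log N\|\Gamma\|_\cX^2+N\|\Gamma\|_\cX Y$, which proves (a).

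{\bf 2.} Take $\mathsf A=W$, so that the factor $\zeta$ is absent from \eqref{J}. On the two blocks, $H[\xi,\xi']-2\log(M_1/M_2)$ is a fixed smooth function of $\xi_j/M_j$ and $\xi_j'/M_j$. With $Y=\sup_h\langle M_2^{1/2}h\rangle^{-1}\|\Gamma_h\|_{L^2}$, its contribution is therefore at most $C\langle M_2^{1/2}h\rangle^2Y^2$. The delta function in $[\mathsf A,\mathsf b]$ contributes at most $C\beta|h|M_2^{1/2}\|\Gamma(t)\|\|\Gamma_h(t)\|$. For large $K$, we get $Y^2\ls\log N\|\Gamma\|_\cX^2+\|\Gamma\|_\cX Y$, which proves (b).

{\bf 3.} To get (c), apply (a) to $f\otimes\bar f$ or $\bar f\otimes f$, and use $\|f\|_{L^\infty}^6\ls\|f\|_{L^2}^2\|\py|f|^2\|_{L^2}^2+\|f\|_{L^2}^6$.
\end{proof}

\begin{lemma}\label{conc}
Let $\Sigma\subset\R^d$ have standard Gaussian measure at least $e^{-q}$, where $q\ge2$, and let $\E$ be the normalized Gaussian average over $\Sigma$. Let $F$ be a $1$-Lipschitz map from $\Sigma$ to a Hilbert space, and put $w=F-\E F$. Then $(\E|(w,f)|^q)^{1/q}\ls q\|f\|$ for every vector $f$. For every Hilbert-valued $Y$ with $\E Y=0$,
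\begin{equation}\label{tensor}
\|\E\,Y\otimes w\|\ls q\,(\E\|Y\|^2)^{1/2},\qquad \|\E\,Y\otimes w\otimes w\|\ls q^2(\E\|Y\|^2)^{1/2},
\end{equation}
in the Hilbert tensor norms.
\end{lemma}

\begin{proof}
Extend $F$ to a $1$-Lipschitz map on $\R^d$ by Kirszbraun's theorem. Let $w_0=F-\mathbf EF$, where $\mathbf E$ is the Gaussian average over $\R^d$. We use the inequality $\|\Phi-\mathbf E\Phi\|_{L^q}\le C\sqrt q\,\|\nabla\Phi\|_{L^q}$, with $C$ absolute \cite{Pi}. For a Hilbert--Schmidt operator $\mathsf A$, it gives in turn
\[
\|(w_0,f)\|_{L^q}\ls\sqrt q\|f\|,\quad \|\mathsf Aw_0\|_{L^q}\ls\sqrt q\|\mathsf A\|_{HS},\quad \|(\mathsf Aw_0,w_0)-\mathbf E(\mathsf Aw_0,w_0)\|_{L^q}\ls q\|\mathsf A\|_{HS}.
\]
Passing to $\Sigma$ multiplies $L^q$ norms by at most $e$. In particular $\|\E w_0\|\ls\sqrt q$, so the same three bounds hold on $\Sigma$ for $w$ and $\E$. For scalar $Y$, \eqref{tensor} follows by duality and the Cauchy--Schwarz inequality. In general, we square and sum over the components of $Y$.
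\end{proof}

\section{Decomposition of the equation}\label{s6}

Let $\nu$ be large and $\kappa>0$ small. We write $X\la Y$ if $X\ls\nu^{C\kappa/\ve}Y$ with $C$ absolute, and we choose $\kappa$ so that every such loss below is at most $\nu^{\ve/10}$. In this section, $\vp,\vp'\in\cK$ satisfy
\begin{equation}\label{close}
\|P_{\le\nu}(\vp-\vp')\|_{L^\infty L^\infty}\le2\nu^{-\rho}.
\end{equation}
We apply Section~\ref{s3} to $\psi=P_{\le\nu}\vp'$, whose slope is at most $S_1+C\nu^{-1/3}$. All coefficients then depend only on $\vp'$. Set
\begin{gather*}
B=1+\|\vp\|_{C^\rho}+\|\vp'\|_{C^\rho},\qquad D=\nu^{2-3\rho},\\
\varsigma(h)=\min(1,\nu|h|),\qquad \varpi(h)=\min(\nu^{2-\rho}|h|,|h|^{\rho-1},1).
\end{gather*}
Note that $\varsigma\le\nu^{\rho-1}\varpi$, and that
\begin{equation}\label{ints}
\int\frac{\varpi^2}{h^2}\ls1,\quad \int\frac{\varpi\varsigma^{1/2}}{h^2}\ls\nu^{2-\rho},\quad \int\frac{\varsigma^{3/2}}{h^2}\ls\nu,\quad \int\frac{\varpi\varsigma^2}{|h|^3}\ls\nu^{3-\rho},\quad \int\frac{\varsigma^3}{|h|^3}\ls\nu^2.
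\end{equation}
A function is \emph{slow of size $S$} if its $j$th spatial derivative is $O(\nu^jS)$ for every $j\ge0$. Its part at frequencies above $\nu^{1+\kappa}$ is then $O(\nu^{-100}S)$. For example, $\theta$ and $X_y^{\pm1}$ are slow of size $1$, and $\delta_h\theta$ is slow of size $\min(B,\nu^{1/6})\varpi(h)$.

We decompose $f=\sum f_N$ over $N=\nu,2\nu,4\nu,\dots$, where $f_\nu=P_{\le\nu}f$ and $f_N=P_Nf$ otherwise. An operator is \emph{almost diagonal} if, for every $k$, its norm from the $N'$th piece to the $N$th is $O(\min(N/N',N'/N)^k)$.

\begin{lemma}\label{back}
The residual $E$ is slow of size $B^2\nu^{2-2\rho}$, and $\cP\theta$, $b_y$, $d$, $\ell'$ are slow of size $B^2$. The map $f\mapsto\tilde f$ and its inverse are almost diagonal on $L^2$ and $L^\infty$. The propagator of $\cP-\cR$ is almost diagonal on $L^2$.
\end{lemma}

\begin{proof}
Write $P=P_{\le\nu}$. Then $E=\px[P\cJ(\vp')-\cJ(P\vp')]$ has frequencies at most $6\nu$. Split $q=\delta_h\vp'/h$ as $q_0+q_1$, with $q_0=P_{\le\nu/8}q$. We have
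\begin{gather*}
Pq^3-(Pq)^3=3[P,q_0^2]q_1+O(\|q_1\|_{L^\infty}^2),\\
|q_1|\ls B\nu^{1-\rho}\langle\nu h\rangle^{-1},\qquad |\px q_0|\ls B\nu^{2-\rho}\langle\nu h\rangle^{\rho-2}.
\end{gather*}
Integration in $h$ gives the bound for $E$. Lemma~\ref{gauge} and \eqref{ints} give the other bounds, and show that $r_h$ is slow of size $B^2\varpi^2$.

By the chain rule and direct energy estimates, the operators in question and their adjoints are bounded in the norms $\sum_{j\le k}\nu^{-j}\|\partial^jf\|$ for every $k$. This implies that they are almost diagonal.
\end{proof}

Let $v=\vp-\psi$ and $V=\tilde v$. By \eqref{close} and Lemma~\ref{back}, both $f=v$ and $f=V$ satisfy
\begin{equation}\label{sizes}
\|f_N\|_{L^2}\ls N^{-\rho},\qquad \|f_N\|_{L^\infty}\ls\min(B,N^{1/6})N^{-\rho}.
\end{equation}
We introduce the normal form variable
\[
u=\big(v-\px(cv^2)\big)^{\sim}=V-\py\big(X_y^{-2}(c\circ X)V^2\big),\qquad c=\frac p{2a(p)}.
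\]
By the product estimate, $u_N-V_N$ satisfies \eqref{sizes} with the extra factor
\begin{equation}\label{extra}
N\|V\|_{L^\infty}\ls N\min(B,\nu^{1/6})\nu^{-\rho},
\end{equation}
understood as the bound on the right. In particular, $u_N$ satisfies \eqref{sizes} for $N\le N_*:=\nu^{10/9}$, and
\begin{equation}\label{uV}
\|u-V\|_{L^\infty L^2}\ls\nu^{-11/6-2\ve},\qquad \|u-V\|_{L^\infty L^\infty}\ls\nu^{-5/3}.
\end{equation}

\begin{lemma}\label{dec}
We have $\cP u=\cR u-\ell\tilde E+\py\cF$, where $|\cF|\ls B^3D$ and
\begin{equation}\label{Fexp}
\cF=\sum_jc_j\sT_j+e_0V+O(B^4\nu^{-2/5}D).
\end{equation}
The sum is finite, the $c_j$ are smooth functions of $(\ell,\theta)$, and $e_0$ is slow of size $B^2\nu^{2-2\rho}$. Each $\sT_j$ is one of the cubic forms
\begin{equation}\label{cubic}
\int\frac{(\delta_hV)^3}{|h|^3}\,dh,\qquad \py(V^2\Lambda V),\qquad \py\Lambda(V^3),
\end{equation}
or an average over $0\le\vartheta\le1$ of one of the quadratic forms
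\begin{equation}\label{quad}
\int\delta_{\vartheta h}\theta\,(\delta_hV)^2\dm,\qquad V\int\delta_{\vartheta h}\theta\,\delta_hV\dm.
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} We have $v_t=\px(\cL v+\mathcal Q+\mathcal C)-E$ and $\px\cL v=\cL\px v+\int\bar p_h\delta_hp\,\delta_hv\dm$. Applying \eqref{chain} to $cv^2$ and then using Lemma~\ref{gauge}, we obtain the equation with $\cF=\ell\cF_0\circ X$, where
\begin{gather*}
\cF_0=\int\big[a_1(\delta_hv)^2+a_2\,v\,\delta_hv\big]\dm+a_3v^2+\mathcal C-2cv\,\px(\mathcal Q+\mathcal C)+2cvE,\\
a_1=\tfrac12\bar p_h-K_hc^h,\qquad a_2=-2K_h\delta_hc-2c\,\bar p_h\delta_hp,\qquad a_3=\cL\px c-c_t.
\end{gather*}
By the choice of $c$, both $a_1$ and $a_2$ vanish when $p$ is constant, so they are $O(B\varpi)$. From $p_t=\px\cL p+E_x$ and \eqref{chain}, we get $a_3=O(B^2)$. Also
\[
|v|\ls B\nu^{-\rho},\qquad |\delta_hv|\ls B\nu^{-\rho}\varsigma,\qquad |\delta_hv_x|\ls B\nu^{1-\rho}\varsigma^{1/2}.
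\]
By \eqref{ints}, the terms $a_3v^2$, $v\px\mathcal C$, and $v\int\px\bar p_h(\delta_hv)^2\dm$ are $O(B^4\nu^{-2/5}D)$. They are also $O(B^3D)$, because $|v|\ls\nu^{1/6-\rho}$. The other terms are $O(B^3D)$.

{\bf 2.} In these other terms, replace $(x,x+h)$ by $(X(y),X(y+h))$. The coefficients and Jacobian factors become smooth functions of $(\ell,\theta,\theta^h,\bar\tau_h)$. We replace $a_1$, $a_2$ by their linear Taylor terms in the increments of $\theta$, with error $O(B^2\varpi^2)$. We replace the other coefficients by their values at $h=0$, with error $O(B\varpi)$. Finally,
\[
\delta_h(v\circ X)=X_y^{-1}\delta_hV+O(B^2\nu^{-\rho}\varpi),\qquad \delta_h(v_x\circ X)=X_y^{-2}\delta_hV_y+O(B^2\nu^{1-\rho}\varpi).
\]
Making these replacements one at a time, we find from \eqref{ints} that each error is $O(B^4\nu^{-2/5}D)$. What remains consists of $e_0V$, the forms \eqref{quad}, the first form in \eqref{cubic}, and
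\[
V\int\delta_hV\,\delta_hV_y\dm=\frac12\py(V^2\Lambda V)-\frac16\py\Lambda(V^3)-\frac13\int\frac{(\delta_hV)^3}{|h|^3}\,dh.
\]
This identity follows from $\int(\delta_hV)^2\dm=2V\Lambda V-\Lambda V^2$ and the equality of the fluxes in \eqref{ivp} and \eqref{flux}.
\end{proof}

\begin{lemma}\label{rep}
Let $\nu\le\lambda\la\nu$. Insert pieces $f_i$ at frequencies $N_1\ge N_2\ge N_3$ into the symmetric trilinear form $\sT$ associated with a term in \eqref{cubic}. Then $P_{\le\lambda}\sT$ vanishes unless $N_1\la N_2$, and
\[
P_{\le\lambda}\sT(f_1,f_2,f_3)=P_{\le\lambda}\int_{\T^3}f_1^{h_1}f_2^{h_2}f_3^{h_3}\,d\pi,\qquad \int d|\pi|\la\nu N_3\log N_1.
\]
If $N_1\le N_*$, then, with $|\mathbf h|$ the distance of $(h_1,h_2,h_3)$ from $0$ in $\T^3$,
\begin{equation}\label{wt}
\int\langle N_1^{1/2}|\mathbf h|\rangle\,d|\pi|\la\nu N_3.
\end{equation}
The same holds for \eqref{quad}, once $\theta$ is truncated to frequencies at most $\lambda$. In that case $N_3=\nu$, the third factor is $f_3=\nu^{-\rho}\delta_{\vartheta h}\theta/\varpi(h)$, the measure $\pi$ also integrates over $(\vartheta,h)$, and the right-hand side of \eqref{wt} is $\nu^{2+\ve}(N_1/\nu)^{1/2}$.
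\end{lemma}

\begin{proof}
At frequencies $\ls N$, the operator $\delta_h$ is a superposition of translations with mass $O(\min(1,N|h|))$, concentrated at distances $\ls|h|+1/N$. The first form in \eqref{cubic} equals $-\int_0^\infty\delta_{-h}(\delta_hV)^3h^{-3}dh$. Its mass is therefore bounded by
\[
\int_0^\infty\min(1,\lambda h)\min(1,N_1h)\min(1,N_3h)\frac{dh}{h^3}\ls\lambda N_3\log N_1.
\]
The weight in \eqref{wt} is harmless because $N_*^{1/2}\le\nu$.

By dyadic decomposition, $\Lambda P_{\le N}$ has mass and weighted mass $O(N\log N)$ for $N\ge\nu$. This handles the third form. It also handles the second, except for the terms $\py[f_3(f_1\Lambda f_2+f_2\Lambda f_1)]$ with $N_1\gg N_3+\lambda$. There $|\xi_1+\xi_2|\ls N_3+\lambda$, and $\omega(\xi_1)+\omega(\xi_2)$ is the product of $\xi_1+\xi_2$ and a symbol of size $\log N_1$ that is smooth at scale $N_1$.

For \eqref{quad}, the mass is at most $C\nu^\rho\int\varpi\min(1,N_1|h|)h^{-2}dh$. The weight adds $O(\nu^\rho N_1^{1/2})$.
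\end{proof}

\section{The a priori estimate}\label{s7}

In this section, the data \eqref{data} are trigonometric polynomials, and constants do not depend on their degree. By Lemmas~\ref{tame} and \ref{lip}, the samples with a solution in $\cK$ form a closed set, on which the solution depends continuously on the sample.

For $\nu\ge1$, a \emph{$\nu$-ensemble} consists of fixed values of $g_\xi$ for $\xi\le\nu$ and a Borel set $\Sigma$ of values of the other $g_\xi$. We require that $\Sigma$ has Gaussian measure at least $\exp(-\nu^\ve)$ and that all its samples have solutions in $\cK$. We denote the normalized average over $\Sigma$ by $\E$.

By Lemma~\ref{lip}, the map $g\mapsto\vp(t)\in L^2$ has Lipschitz constant $O(\nu^{-2-4\ve})$ on $\Sigma$. Apply Lemma~\ref{conc}, with $q=2\nu^\ve$, to the values of $P_{\le\lambda}\vp$ on a grid of $O(\nu^C)$ points in $(x,t)$. The derivatives of $P_{\le\lambda}\vp$ are polynomially bounded and $\nu^{C/q}\ls1$, so
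\begin{equation}\label{fluct}
\big(\E\|P_{\le\lambda}(\vp-\E\vp)\|_{L^\infty L^\infty}^q\big)^{1/q}\ls\lambda^{1/2}\sigma\quad\text{for }\lambda\le\nu^2,\qquad \sigma:=\nu^{-2-3\ve}.
\end{equation}
It remains to estimate the mean. Let $J=\lceil1/\ve\rceil$ and $\alpha_j=\min(\rho+j\ve,\ \rho+1/3+\ve/2)$.

\begin{proposition}\label{apriori}
For $1\le j\le J$, every $\nu$-ensemble, and every $\lambda\ge\nu^{1+3j\kappa}$,
\[
\|P_\lambda\E\vp\|_{L^\infty L^2}+\lambda^{-1/3}\|P_\lambda\E\vp\|_{L^6L^\infty}\ls\lambda^{-\alpha_j}.
\]
\end{proposition}

\begin{proof}
The $L^\infty L^2$ bound is immediate for $j=0$. We assume it for some $j<J$ and prove both bounds for $j+1$.

{\bf 1. Reductions.} Define $\nu'$ by $\lambda=(\nu')^{1+3(j+1)\kappa}$. If $\nu'\ge2\nu$, we slice $\Sigma$ by fixing $g_\xi$ for $\xi\le\nu'$. The slices that are not $\nu'$-ensembles have relative weight at most $\exp(\nu^\ve-\nu'^\ve)\ls\lambda^{-10}$. By the triangle inequality, we may therefore assume that $\lambda\sim\nu^{1+3(j+1)\kappa}$. We may also assume that $\nu$ is large.

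Next, discard the samples with $\|P_{\le\nu}(\vp-\E\vp)\|_{L^\infty L^\infty}>\nu^{-\rho}$. By \eqref{fluct}, their relative weight is $O(\nu^{-10})$. Thus $\E\vp$ changes by $O(\nu^{-10})$ in $Z$, and Lemma~\ref{conc} still applies. We fix one remaining sample $\vp'$, so that \eqref{close} holds, and use the notation of Section~\ref{s6}. The operators $\cP$, $\cR$ and the functions $X$, $\theta$, $E$ are not random. We enlarge $B$ to $B+(\E B^6)^{1/6}$, which is still bounded in $L^6(0,T)$.

Write $u=\bar u+w$ with $\bar u=\E u$, and let $\mu=\nu^{1+(3j+1)\kappa}$. The induction hypothesis, Lemma~\ref{back}, and \eqref{uV} give the first of the bounds
\begin{equation}\label{hyp}
\|(1-P_{\le\mu})\bar u\|_{L^\infty L^2}\ls\nu^{-\alpha_j},\qquad \|(1-P_{\le\mu})\bar u(0)\|_{L^2}\ls\nu^{-11/6-2\ve}.
\end{equation}
The second follows in the same way from $\vp_*\in H^{s+1/3}$ and the bound $|\E g|\ls\sqrt q$ in the proof of Lemma~\ref{conc}.

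{\bf 2. Moments.} For $N\le N_*$, the map $g\mapsto u_N(t)\in L^2$ has Lipschitz constant $O(\nu^{-2-4\ve})$, by \eqref{extra}. The residual $E$ cancels in the equation for $w$. Since $\|[P_N,b\py]\|_{L^2\to L^2}\ls\|b_y\|_{L^\infty}$, Lemma~\ref{dec} gives
\begin{equation}\label{Pw}
\|w_N\|_{L^2}\ls N^{-\rho},\qquad \|\cP w_N\|_{L^2}\ls B^3(N/\nu)\nu^{-\rho}.
\end{equation}
For $N_*\ge N=N_1\ge N_2\ge N_3$, define
\[
\Gamma^{(2)}=\E\,w_{N_1}\otimes w_{N_2},\qquad \Gamma^{(3)}=\E\,w_{N_1}\otimes w_{N_2}\otimes w_{N_3}.
\]
The operator $\cP$ obeys the product rule on tensor products. We apply \eqref{tensor} to $\Gamma^{(k)}$ with $Y=w_{N_1}$, and to the terms of $\cP\Gamma^{(k)}$ with $Y=\cP w_{N_i}$. Since $\sigma\le\nu^{-\rho-1/2}$, we obtain
\begin{equation}\label{Gam}
\|\Gamma^{(k)}\|_\cX\ls\nu^{-k\rho-(k-1)/2}(N/\nu)^{-1/4}.
\end{equation}
The same bound holds when the factors are smoothly localized to blocks.

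{\bf 3. Expansion of the source.} Let $\lambda\nu^{-\kappa}\le\lambda'\le\lambda\nu^\kappa$, so that $\lambda'\gtrsim\mu\nu^\kappa$. We shall prove that
\begin{equation}\label{goal}
P_{\lambda'}\py\E\cF=\cP U+e,\qquad \|U\|_{L^\infty L^\infty}+\|e\|_{L^1L^2}\la\nu^{2/3}D+\nu^{-\alpha_j-2\ve}.
\end{equation}
The remainder in \eqref{Fexp} can be included in $e$. So can $e_0\E V$, by \eqref{hyp} and \eqref{uV}. Since the $c_j$ are slow, it is enough to study $\tilde P\E\sT$, where $\tilde P=P_{\le4\lambda'}-P_{\le\lambda'/8}$ and $\sT$ is one of the forms. In \eqref{quad} we may replace $\theta$ by $P_{\le\mu}\theta$. Any contribution to $\tilde P\E\sT$ that is $\la\nu^{-1/3}D$ in $L^1L^2$ is acceptable.

By Lemma~\ref{rep} and \eqref{sizes}, the terms with largest frequency $N$ are $\la B^3D(\nu/N)^3$. Those with $N>N_*$ are therefore acceptable. In the other terms we replace $V$ by $u$, with an acceptable error by \eqref{extra}. We then write $u=P_{\le\mu}\bar u+(1-P_{\le\mu})\bar u+w$.

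By \eqref{hyp}, terms containing $(1-P_{\le\mu})\bar u$ are $\la B^2\nu^{2-2\rho-\alpha_j}$ in $L^2$. They produce the last term in \eqref{goal}. Of the remaining terms, those without $w$ are annihilated by $\tilde P$, and those linear in $w$ have zero mean. We split the factors of the other terms into blocks, at the cost of a power of $\log\nu$.

{\bf 4. Two factors of $w$.} These terms are superpositions of $f_3^{h_3}\,\Gamma^{(2)}(y+h_1,y+h_2)$, where $f_3$ is not random, has frequencies at most $2\mu$, and is $O(B\nu^{-\rho})$. Only $|\xi_1+\xi_2|\sim\lambda'$ contributes. If the two blocks have opposite signs, we use Lemma~\ref{mor}(a) and divide by $\lambda'$. If their sizes differ by a factor of at least $K$, we use Lemma~\ref{mor}(b). By Lemma~\ref{rep} and \eqref{Gam}, the contribution is
\begin{equation}\label{good}
\la\nu^{-1/2+\ve}(N/\nu)^{5/4}D\le\nu^{-13/36+\ve}D\le\nu^{-1/3}D.
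\end{equation}
Comparable blocks of the same sign are left for Step 6.

{\bf 5. Three factors of $w$.} These terms are superpositions of $\Gamma^{(3)}(y+h_1,y+h_2,y+h_3)$. Suppose that two block sizes differ by a factor of at least $K$. Lemma~\ref{mor}(b) in those variables, and Bernstein's inequality in the third, bound the $L^2$ norm of this restriction by $N^{1/2}\|\Gamma^{(3)}\|_\cX$, up to logarithms and the weight in \eqref{wt}. By \eqref{wt} and \eqref{Gam}, we again get \eqref{good}.

Suppose next that all sizes are comparable to $M$ and the signs are not all equal. Label the variables so that $\xi_2$ has the sign opposite to $\xi_1$ and $\xi_3$. On the part where $|\xi_1+\xi_2|\sim Q$, we use Lemma~\ref{mor}(a), followed by Bernstein's inequality at frequency $Q$. This gives the bound $MQ^{-1/2}\|\Gamma^{(3)}\|_\cX$, with the same proviso. If $M\gg\lambda'$, then only $Q\sim M$ contributes, and \eqref{good} follows.

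If $M\ls\lambda'$, we sum this bound over dyadic $Q\ge M^{2/3}$. On the part where $|\xi_1+\xi_2|\ls M^{2/3}$, we repeat the argument with $|\xi_2+\xi_3|\sim Q\ge M^{2/3}$. The first cutoff is an average of translations at scale $M^{-2/3}$, which cost nothing in Lemma~\ref{mor}(a). In the part that remains, each total frequency comes from $O(M^{4/3})$ triples, and we use the Cauchy--Schwarz inequality. All three parts are bounded by $M^{2/3}\|\Gamma^{(3)}\|_\cX$. Since $N\la\nu$ here, their contribution is
\[
\la\nu^2\cdot\nu^{2/3}\cdot\nu^{-3\rho-1}=\nu^{-1/3}D.
\]

{\bf 6. Nonresonant terms.} In the remaining terms, the two or three factors of $w$ have the same sign and sizes comparable to $\lambda'$. Any other factor has frequency at most $2\mu$. Hence
\[
\Omega=\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3)-\omega(\xi_1+\xi_2+\xi_3)\quad\text{satisfies}\quad|\Omega|\sim\lambda'.
\]
Indeed, for positive frequencies with sum $\zeta$, we have $\omega(\zeta)-\sum\omega(\xi_i)=2\sum\xi_i\log(\zeta/\xi_i)$. A low frequency changes this by $O(\mu\log\lambda')$.

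Let $F_i=f_i^{h_i}$ be the three factors, in blocks of sizes $M_i$. They satisfy
\[
\|F_i\|_{L^\infty}\ls\min(B,\nu^{1/6})\nu^{-\rho},\qquad \|\cP F_i\|_{L^2}\la B^3\nu^{1/2+\ve-\rho}\langle\nu^{1/2}|\mathbf h|\rangle.
\]
To see the second bound, use $\cP f^h=(\cP f)^h+\delta_hb\,f_y^h$ together with \eqref{Pw} for $w$ and Lemma~\ref{dec} for $\bar u$. For $\theta$, the same identity and Lemma~\ref{back} give $|\cP\delta_{\vartheta h}\theta|\ls B^3\nu^{\rho-1}\varpi(h)$.

Let $U_0$ be the trilinear form in the $F_i$ with symbol $1/(i\Omega)$. Its kernel has mass $O(1/\lambda')$ and is Schwartz at scale $1/M_i$ in the $i$th variable. Since $\ell\partial_t-b\py$ is a derivation, the identity for $\cP f^h$ gives
\[
\|\cP U_0-F_1F_2F_3\|_{L^2}\la B^5\nu^{-1/2+\ve-3\rho}\langle\nu^{1/2}|\mathbf h|\rangle,\qquad |U_0|\ls\min(B^3,\nu^{1/2})\nu^{-1-3\rho}.
\]
By Lemma~\ref{back}, the commutator of $\cP$ with $P_{\lambda'}\py c_j\tilde P$ has norm $\la B^2\nu^{3/2}$ on $L^2$. We let $U$ be the sum of the terms $P_{\lambda'}\py\big(c_j\tilde P\,\E\int U_0\,d\pi\big)$. By Lemma~\ref{rep}, $|U|\la\nu^{1/2}D$, and the contribution to $e$ is $\la\nu^{1/2+2\ve}D$. This proves \eqref{goal}.

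{\bf 7. Conclusion.} Let $\Pi$ be the sum of $P_{\lambda'}$ over the dyadic $\lambda'$ of Step 3, and let $u_1$ solve
\[
(\cP-\cR)u_1=\Pi\py\E\cF,\qquad u_1(0)=\Pi\bar u(0).
\]
By Lemma~\ref{back}, when we return to the variable $x$ and apply $P_\lambda$, the function $\bar u-u_1$ contributes $O(\nu^{-10})$. So do the frequencies of $u_1$ above $\lambda\nu^\kappa$. Sum \eqref{goal} over $\lambda'$, and note that $\nu^{2/3}D=\nu^{-11/6-3\ve}$. The $L^2$ energy estimate and \eqref{hyp} give
\[
\|u_1-U\|_{L^\infty L^2}+\|\cP(u_1-U)\|_{L^1L^2}\la\nu^{-11/6-2\ve}+\nu^{-\alpha_j-2\ve}\ls\nu^{-\alpha_{j+1}-\ve/2}.
\]
Both bounds now follow from Lemma~\ref{mor}(c), \eqref{uV}, and $\lambda\la\nu$.
\end{proof}

\begin{corollary}\label{tail}
There exists $\lambda_1$, independent of $T$ and the degree of the data, such that for $\lambda\ge\lambda_1$,
\[
\mathbb P\big(\vp_0\text{ has a solution }\vp\in\cK\text{ with }\|P_\lambda\vp\|_Z>\lambda^{-\ve/4}\big)\le\exp(-\lambda^{\ve/2}).
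\]
\end{corollary}

\begin{proof}
Let $\lambda=\nu^{1+3J\kappa}$. If the estimate fails, then by Fubini's theorem some slice of this event is a $\nu$-ensemble. On it, Proposition~\ref{apriori} and Bernstein's inequality give $\|P_\lambda\E\vp\|_Z\ls\lambda^{-\ve/2}$, while \eqref{fluct} gives $\E\|P_\lambda(\vp-\E\vp)\|_Z\ls\lambda^{-\ve}$. This contradicts $\E\|P_\lambda\vp\|_Z\ge\lambda^{-\ve/4}$ for large $\lambda$.
\end{proof}

\section{Well-posedness}\label{s8}

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf 1. The exceptional event.} Almost surely, $\vp_0\in H^\rho\cap C^{\rho-1/6}$. It is therefore enough to treat the event
\[
\|\vp_0\|_{H^\rho\cap C^{\rho-1/6}}\le R_0,\qquad \|\vp_{0x}\|_{L^\infty}\le S_0<\sqrt2.
\]
Fix $S_1\in(S_0,\sqrt2)$ and $R=C_0R_0+4$, with $C_0$ a large absolute constant. Let $\vp^n$ be the smooth solution with data $\vp_0^n=P_{\le n}\vp_0$. For a large dyadic $\lambda_0$, remove the events of Corollary~\ref{tail} for the data $\vp_0^n$, for all dyadic $\lambda>\lambda_0$ and integers $n\le\lambda^2$. Their total probability is at most $\sum_{\lambda>\lambda_0}\lambda^2\exp(-\lambda^{\ve/2})$. This tends to zero as $\lambda_0\to\infty$, uniformly in $T$.

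{\bf 2. Induction on $n$.} We claim that if $\lambda_0$ is large and then $T$ is small, every remaining sample has $\vp^n\in\cK$ for all $n\ge n_0=\lambda_0^2$. The slopes of these $\vp_0^n$ are at most $(S_0+S_1)/2$. For $n=n_0$, the claim follows from Lemma~\ref{smooth}.

Suppose that it holds up to $n$, and let $\lambda>\lambda_0$. If $n\le\lambda^2$, then $\|P_\lambda\vp^n\|_Z\le\lambda^{-\ve/4}$. If $n>\lambda^2$, then Lemma~\ref{lip} gives
\[
\|P_\lambda(\vp^n-\vp^{\lambda^2})\|_Z\ls\lambda^{\rho+1/2}\lambda^{-2\rho}\le\lambda^{-1}.
\]
Thus the frequencies above $\lambda_0$ contribute at most $1$ to $\|\vp^n\|_Z$. By \eqref{flux}, $\|\vp^n(t)-\vp_0^n\|_{H^{-1}}\ls t$. For small $T$, the lower frequencies therefore contribute at most $C_0R_0+1$. Interpolation with $H^\rho$ also shows that $|\vp_x^n|\le(S_0+3S_1)/4$. So $\vp^n$ satisfies the bounds that define $\cK$ with a fixed margin.

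Let $[0,T']\subset[0,T]$ be an interval on which $\vp^{n+1}$ exists and satisfies those bounds. Since $\chi$ is smooth, $\|\vp_0^{n+1}-\vp_0^n\|_{L^2}\ls n^{-5/2}$. By Lemmas~\ref{lip} and \ref{tame}, $\vp^{n+1}-\vp^n$ is $O(n^{-5/2})$ in $L^2$ and $O(n^{17/2})$ in $H^{10}$ on $[0,T']$. Hence it is $O(n^{-1/6})$ in $H^{21/10}\subset C^\rho$. For large $\lambda_0$, this is smaller than the margin. A continuity argument, with Lemmas~\ref{smooth} and \ref{tame}, gives $\vp^{n+1}\in\cK$.

{\bf 3. The limit.} By Lemma~\ref{lip}, $\vp^n$ converges in $C([0,T];L^2)$. The limit $\vp\in Z$ is a regular solution, and these limits satisfy \eqref{stab}. Applying Lemma~\ref{lip} to $\vp^n$ and any other regular solution with data $\vp_0$ proves uniqueness.

Suppose that $\vp_0\in\dot H^r$ with $r>0$, and fix an integer $k>r+3$. For $\lambda\ge n_0$, compare $\vp^n$ with $\vp^{\min(n,\lambda)}$. Lemmas~\ref{tame} and \ref{lip} give, uniformly in $n$,
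\begin{equation}\label{env}
\lambda^r\|P_\lambda\vp^n\|_{L^\infty L^2}\ls\lambda^{r-k}+\sum_{N\text{ dyadic}}\min\big\{(\lambda/N)^r,(N/\lambda)^{k-r}\big\}N^r\|P_N\vp_0\|_{L^2}.
\end{equation}
The right-hand side is square-summable over dyadic $\lambda$, with uniformly small tails when $\vp_0$ ranges over a compact subset of $\dot H^r$. Together with the $L^2$ estimates, this proves that $\vp^n\to\vp$ in $C([0,T];\dot H^r)$ and that the solution map is continuous. Finally, let $\lambda_0\to\infty$, $R_0\to\infty$, and $S_0\uparrow\sqrt2$ along sequences to get the almost sure statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
Use the preceding proof with $\gamma_\xi=0$, $\vp_*=\vp_0$, and $s_0-1/3$ in place of $s$. The exceptional event is now deterministic and has probability less than one, so it is empty. Estimate \eqref{env} with $r=s$ gives all the assertions except the last.

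Let $s>5/2$ and $3/2<r<s-1$. For smooth solutions in a bounded subset of $L^\infty H^s$, the function $\theta$ is bounded in $H^{s-1}\subset W^{1,\infty}$, and $f\mapsto\tilde f$ is uniformly an isomorphism of $H^r$. Since $\|\delta_h\theta\|_{H^r}\ls|h|^{\min(1,s-1-r)}$, Lemma~\ref{gauge} gives
\[
\|b_y\|_{H^r}+\|d\|_{H^r}+\int\|r_h\|_{H^r}\frac{dh}{h^2}\ls1.
\]
By the algebra property and the Kato--Ponce commutator estimate, the linearized flow is bounded on $\dot H^r$. It is also bounded on $L^2$, so by interpolation it has a uniform bound $M_0$ on $\dot H^r$ for each $0\le r<s-1$.

The admissible data form a convex set. Join two smooth data by a segment; the corresponding solutions are bounded in every $H^k$. The difference $v$ of any two of them solves the linearized equation with source $\px(\mathcal Q+\mathcal C)$. By interpolation, this source is at most $C'\|v\|_{H^r}^{3/2}$ in $H^r$, where $C'$ depends on the segment. Hence $\|v(t)\|_{H^r}\le2M_0\|v(0)\|_{H^r}$ whenever $v(0)$ is small enough. Summing over a fine partition of the segment gives the Lipschitz estimate for smooth data. The general case follows by convolving the data with nonnegative mollifiers.
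\end{proof}

\end{document}
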